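# A cautious secant method with q-superlinear convergence for nonsmooth equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a secant method that converges q-superlinearly, eventually with one function evaluation per iteration, to zeros at which the function is not differentiable. It uses neither generalized derivatives nor information about the structure of the function. In $\mathbb R^n$ it suffices that the function is locally Lipschitz and has an injective directional derivative at the zero. In Hilbert space we add a compactness condition. The method adapts a recent form of cautious updating for L-BFGS: all secant information is kept, and the current residual determines in every iteration which part of it is used. For regular, strongly semismooth equations in dimension $n\ge2$, the error after $k$ evaluations is at most $k^{-(1-o(1))k/(n-1)}$. We also prove that no deterministic method based on function values can guarantee an error below $k^{-(1+o(1))k}$. In fixed dimension the evaluation complexity of this class is therefore $\Theta(\log(1/\epsilon)/\log\log(1/\epsilon))$, and for $n=2$ the new method attains the optimal leading constant.

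**Keywords.** Quasi-Newton methods, semismooth equations, Anderson acceleration, cautious updates, superlinear convergence, lower bounds, Hilbert space

**Mathematics Subject Classification (2020).** 49J52, 49M15, 65H10, 65J15, 65Y20, 90C53

## 1 Introduction

Quasi-Newton methods solve smooth equations q-superlinearly at the price of one function evaluation per iteration [Br65, BDM73]. Many equations of practical interest are only semismooth. Examples are complementarity problems, optimality systems with control constraints and the fixed-point equations of splitting algorithms. Newton's method remains fast on such equations if generalized Jacobians are available [QS93]. To our knowledge, it has been open since the early works [KS86, Gr87, IK92] whether any quasi-Newton method retains q-superlinear convergence on this class.

We answer this question for the problem

$$F(x)=0, \tag{P}$$

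where $F:\mathcal X\to\mathcal X$ is continuous, $\mathcal X$ is a separable real Hilbert space, and only values of $F$ can be computed. Each earlier superlinear result that we know has one of the following restrictions.

- A single linear map must approximate $F$ to first order at the solution, at least along the iterates [Gr87, IK92, Qi97, TP19].
- The nonsmooth structure must be known. The method of [KS86] has to be told which smooth piece is active. Those of [SH97, MR21] differentiate the nonsmooth part exactly and apply secant updates to the smooth part.
- The equation must be scalar. In that case the secant method converges superlinearly in a multi-step sense, and a variant with two evaluations per iteration converges quadratically [PQS98]. The results of [PQS98] for systems concern special composite forms.

Anderson acceleration [An65] also works with function values alone. For nonsmooth maps it has been globalized and shown to converge linearly [ZOB20, BCK21, BL26], but we know of no superlinear rate at a point of nondifferentiability. The fast black-box methods for nonsmooth minimization in [LW19, GU26] call higher derivatives.

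Our results are as follows.

1. The residuals of the new method tend to zero whenever (P) is solvable (Theorem 4.2).
2. Suppose that the iterates cluster at, or start near, a zero with an injective directional derivative in the sense of Assumption 4.3. Then they converge to it q-superlinearly, and all but finitely many iterations use exactly one evaluation (Theorem 4.9). For monotone $F$ this holds from every starting point (Corollary 4.10).
3. For regular, strongly semismooth equations in $\mathbb R^n$, $n\ge2$, we have $\|x_k-x^*\|\le C^{k+1}(k!)^{-1/(n-1)}$ (Theorem 4.12).
4. On the same class, every deterministic method has an instance with error at least $\exp(-k\ln k-O(k\ln\ln k))$ after $k$ evaluations, for all $k$ (Theorem 4.14). In particular, the quadratically convergent method of [PQS98] has no deterministic counterpart for general systems.

The construction starts from Mannel's globalization of L-BFGS [Ma24]. There, no stored secant pair is accepted or rejected for good. Every pair is examined again in each iteration, against a threshold that is a power of the current residual norm. We keep this principle and let the *direction* of the current residual take part in the decision. Near the solution, $F$ is almost linear along each ray that emanates from it. A secant through two iterates on almost the same ray is therefore accurate, however many iterations separate them. Compactness ensures that such a partner is eventually always in storage.

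These results are asymptotic. The method stores all iterates, and our bound on the number of slow iterations in $\mathbb R^n$ is exponential in $n$. We make no claim about its practical efficiency.

### 1.1 Organization and notation

Section 2 explains why the usual secant step fails at a kink. Section 3 states the new method, and Section 4 contains its analysis and the lower bound. Section 5 verifies the assumptions for two problem classes. Section 6 lists the remaining questions.

*Notation.* We write $v^Tw$ for the scalar product, $\mathbb B_\delta(x)$ for a closed ball and $\rightharpoonup$ for weak convergence. A map $S$ is *homogeneous* if $S(\tau d)=\tau S(d)$ for all $\tau\ge0$ and all $d$. We set

$$T(x):=x-F(x),\qquad u(x):=\frac{F(x)}{\|F(x)\|}\quad\text{if }F(x)\ne0,$$

and abbreviate $r_k:=\|F(x_k)\|$ and $u_k:=u(x_k)$. A preconditioner, if available, is regarded as part of $F$.

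## 2 The classical secant step

Given iterates $x_j$ and $x_k$, let

$$s:=x_k-x_j,\qquad y:=F(x_k)-F(x_j).$$

For any $a$ with $a^Ty\neq0$, the operator

$$H:=I+\frac{(s-y)a^T}{a^Ty} \tag{1}$$

satisfies the secant equation $Hy=s$ and yields the quasi-Newton point $x_k-HF(x_k)$. The classical choice is $j=k-1$. With $a=y$ this gives Anderson acceleration of depth one. For $\mathcal X=\mathbb R$ it gives the secant method.

### 2.1 Effect of a kink

Let $F(x)=2x$ for $x<0$ and $F(x)=x-x^2$ for $x\ge0$. From two small positive points $x_0,x_1$, the secant method produces $x_2=-x_0x_1/(1-x_0-x_1)<0$. The next two secants cross the kink and have slopes close to $1$ and $3/2$. Hence $x_3\approx|x_2|$ and $x_4\approx x_3/3$, after which the pattern repeats. Only every third error quotient tends to zero.

### 2.2 Choice of the pair

Suppose that $F(x)=D(x-x^*)$ with $D$ homogeneous and injective. If $u_j=u_k$ and $t:=r_k/r_j<1$, then $D(x_k-x^*)=D(t(x_j-x^*))$. Thus $x_k-x^*=t(x_j-x^*)$, and

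$$x^*=\frac{T(x_k)-tT(x_j)}{1-t}.$$

Two iterates with the same residual direction therefore determine the solution exactly. This suggests selecting $j$ by comparing $u_j$ with $u_k$.

## 3 The modified secant method

Directions are compared through a compact injective linear operator $M:\mathcal X\to\mathcal X$. In $\mathbb R^n$ one may take $M=I$. In general one may take $M=\sum_{i\ge1} i^{-1}e_ie_i^T$ for an orthonormal basis $(e_i)$.

> **Algorithm CSM** (cautious secant method)
>
> **Input:** $x_0\in\mathcal X$, $\sigma\in(0,1)$, $c_1>0$, $c_2\in(0,1)$, $M$.
>
> For $k=0,1,2,\ldots$
>
> 1. If $r_k=0$, output $x_k$ and stop.
> 2. Let $\omega_k:=c_1r_k^{c_2}$ and $\mathcal I_k:=\{j<k:\ \|F(x_k)-F(x_j)\|\ge\omega_k\|x_k-x_j\|\}$. If $\mathcal I_k=\emptyset$, go to Line 6.
> 3. Choose $j_k\in\mathcal I_k$ attaining $\theta_k:=\min_{j\in\mathcal I_k}\bigl\{\|M(u_k-u_j)\|+\frac1{j+1}\bigr\}$.
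> 4. Let $t_k:=r_k/r_{j_k}$ and $z_k:=\bigl(T(x_k)-t_kT(x_{j_k})\bigr)/(1-t_k)$.
> 5. If $\|F(z_k)\|\le\sigma r_k$, set $x_{k+1}:=z_k$ and begin the next iteration.
> 6. Use a fallback from Section 3.3 to find $x_{k+1}$ with $r_{k+1}\le\sigma r_k$.

Since $r_{k+1}\le\sigma r_k$ in every iteration, we have $0<t_k\le\sigma$. An iteration that ends in Line 5 evaluates $F$ only at $z_k$.

### 3.1 Algorithm CSM as a quasi-Newton method

With the pair $(s,y)$ belonging to $j=j_k$, Line 4 reads

$$z_k=x_k-F(x_k)+\frac{t_k}{1-t_k}(s-y). \tag{2}$$

If $u_j\ne-u_k$, then $a:=u_k+u_j$ satisfies $a^TF(x_k)/a^Ty=r_k/(r_k-r_j)$. Hence $z_k=x_k-HF(x_k)$ with $H$ from (1). The essential departure from the classical method is the selection of the pair.

### 3.2 Relation to cautious updating

Cautious updating goes back to Li and Fukushima [LF01]. Line 2 follows the version in [Ma24], with $\|y\|/\|s\|$ in place of the curvature quotients used there. The calibration is also taken from that work. The condition $c_2<1$ makes regular zeros attractive, while $c_2>0$ makes the test eventually harmless without knowledge of any modulus of regularity.

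Line 3 is the additional ingredient. It depends on decisions being reversible: an iterate that has been ignored for a long time may be the only one near the current ray. The column filtering of [PR23] has a different purpose, namely to keep a least-squares problem well conditioned.

Keeping separate secant information for separate regions has precedents. Lemaréchal and Mifflin [LM82] do so for the two sides of a scalar minimizer, and Kojima and Shindo [KS86] for known smooth pieces. The packing argument in Lemma 4.8 is familiar from nearest neighbor estimation [KP95].

### 3.3 Choice of the fallback

The fallback plays the role of a line search. It returns the first point with residual norm at most $\sigma r_k$ in one of the following sequences.

- **(FP)** The fixed-point iterates $T(x_k),T^2(x_k),\ldots$.
- **(DS)** The points $T(x_k)-r_kw_i$, $i=0,1,\ldots$, where $(w_i)$ is a fixed dense sequence in $\mathcal X$.

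Option (FP) is natural when a convergent fixed-point iteration is to be accelerated. Option (DS) is an exhaustive search, included to show that no monotonicity or contractivity is needed. In the situation of Theorem 4.9 the fallback is called only finitely often.

## 4 Convergence analysis

### 4.1 Well-definedness and global convergence

Recall that $T$ is *averaged* if $T=(1-\alpha)I+\alpha T_0$ with $\alpha\in(0,1)$ and $T_0$ nonexpansive. Every contraction is averaged.

**Assumption 4.1.**

1. The map $F$ is continuous and has a zero.
2. Either (DS) is used, or $T$ is averaged and (FP) is used.

**Theorem 4.2.** *Under Assumption 4.1, each iteration of Algorithm CSM requires finitely many evaluations. The algorithm either stops at a zero of $F$ or generates a sequence with $r_k\le\sigma^kr_0$. Every cluster point of that sequence solves (P).*

*Proof.* It suffices to show that the fallback terminates. The set $\{x:\|F(x)\|<\sigma r_k\}$ is open and nonempty, so it contains a member of the dense sequence in (DS).

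If $T$ is averaged and $F(\bar x)=0$, then by [BC17, Proposition 4.35]

$$\|T(x)-\bar x\|^2\le\|x-\bar x\|^2-\tfrac{1-\alpha}{\alpha}\|F(x)\|^2\qquad\text{for all }x.$$

Summing along (FP) shows that $F(T^i(x_k))\to0$ as $i\to\infty$. ∎

From now on, $(x_k)$ denotes an infinite sequence generated by the algorithm.

### 4.2 Superlinear convergence

#### 4.2.1 Preliminaries

**Assumption 4.3.** Assumption 4.1 holds, $F(x^*)=0$, and there is a homogeneous map $D:\mathcal X\to\mathcal X$ with the following properties.

1. $F(x^*+d)=D(d)+o(\|d\|)$ as $d\to0$.
2. $D$ is injective.
3. The map $S:=I-D$ satisfies $S(d_i)\to S(d)$ whenever $d_i\rightharpoonup d$.

**Remark 4.4.** In $\mathbb R^n$, part 3 only says that $D$ is continuous. If $D$ is linear and bounded, it says that $I-D$ is compact, which is the usual condition for superlinear convergence of Broyden's method in Hilbert space [Gr87]. Moreover, suppose that for some $m>0$

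$$\|F(x)-F(x')\|\ge m\|x-x'\|\qquad\text{for all }x,x'\text{ near }x^*. \tag{3}$$

Inserting $x=x^*+\tau d$ and $x'=x^*+\tau d'$ and letting $\tau\downarrow0$, we obtain from part 1 that $\|D(d)-D(d')\|\ge m\|d-d'\|$. Thus part 2 holds.

**Lemma 4.5.** *Under Assumption 4.3, $S$ maps closed balls to compact sets, and there are $\delta,\mu,L>0$ such that*

$$\mu\|x-x^*\|\le\|F(x)\|\le L\|x-x^*\|\qquad\text{for all }x\in\mathbb B_\delta(x^*). \tag{4}$$

*Proof.* Closed balls are weakly sequentially compact, so their images under $S$ are compact by part 3. In particular, $D$ is bounded on the unit sphere.

Suppose that $\|d_i\|=1$ and $D(d_i)\to0$. Along a subsequence, $d_i\rightharpoonup d$. Then $d_i=D(d_i)+S(d_i)\to S(d)$ strongly, so $d=S(d)$ and $\|d\|=1$. Hence $D(d)=0=D(0)$, contradicting injectivity. Therefore $\|D\|$ is bounded away from zero on the unit sphere. Homogeneity and part 1 now give (4). ∎

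For $x\in\mathbb B_\delta(x^*)\setminus\{x^*\}$ we define the scaled errors

$$v(x):=\frac{x-x^*}{\|F(x)\|},\qquad p(x):=\frac{T(x)-x^*}{\|F(x)\|}.$$

Since $T(x)-x^*=S(x-x^*)+o(\|x-x^*\|)$, it follows from (4) that

$$\|v(x)\|\le\frac1\mu,\qquad u(x)=v(x)-p(x),\qquad p(x)-S(v(x))\to0\ \text{ as }x\to x^*. \tag{5}$$

The next lemma shows that the computable vector $Mu(x)$ asymptotically determines the unknown vector $p(x)$.

**Lemma 4.6.** *Let Assumption 4.3 hold. Let $(a_i)$ and $(b_i)$ be sequences in $\mathbb B_\delta(x^*)\setminus\{x^*\}$ that converge to $x^*$. If $M(u(a_i)-u(b_i))\to0$, then $p(a_i)-p(b_i)\to0$.*

*Proof.* By (5), every subsequence has a further subsequence along which $v(a_i)\rightharpoonup v$ and $v(b_i)\rightharpoonup v'$. Along it, (5) and Assumption 4.3 yield

$$p(a_i)\to S(v),\quad p(b_i)\to S(v'),\quad u(a_i)\rightharpoonup D(v),\quad u(b_i)\rightharpoonup D(v').$$

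Hence $M(D(v)-D(v'))=0$. As $M$ and $D$ are injective, $v=v'$. Thus $p(a_i)-p(b_i)\to0$ along the further subsequence, which proves the claim. ∎

We now establish attraction. The cautious test enters here, for the same reason as in [Ma24].

**Lemma 4.7.** *Under Assumption 4.3 there is a neighborhood $\mathcal N$ of $x^*$, independent of $x_0$, such that $x_k\to x^*$ whenever some iterate lies in $\mathcal N$.*

*Proof.* Let $\mathcal N_\epsilon:=\{x\in\mathbb B_\delta(x^*):\|F(x)\|<\epsilon\}$ and suppose that $x_k\in\mathcal N_\epsilon$. Then $\|x_k-x^*\|\le\epsilon/\mu$. We bound $\|x_{k+1}-x_k\|$ by a quantity that is independent of $k$ and vanishes as $\epsilon\to0$.

**Case 1: The secant point is accepted.** In (2) we have $\|y\|\le2r_{j_k}$, so $t_k\|y\|\le2r_k$. Line 2 gives $\|s\|\le\|y\|/\omega_k$. Consequently,

$$\|x_{k+1}-x_k\|\le r_k+\frac{2}{1-\sigma}\Bigl(r_k+\frac{r_k^{1-c_2}}{c_1}\Bigr).$$

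This suffices because $r_k<\epsilon$ and $c_2<1$.

**Case 2: (FP) is used.** Since $T$ is nonexpansive and fixes $x^*$, we have $\|x_{k+1}-x_k\|\le2\|x_k-x^*\|\le2\epsilon/\mu$.

**Case 3: (DS) is used.** The set $S(\mathbb B_{1/\mu}(0))$ is compact. Choose $i_0$ such that each of its points is within $\sigma/(2L)$ of one of $w_0,\ldots,w_{i_0}$. If $\epsilon$ is small enough, (5) provides $i\le i_0$ with $\|p(x_k)-w_i\|\le\sigma/L$. Therefore

$$\|T(x_k)-r_kw_i-x^*\|=r_k\|p(x_k)-w_i\|\le\frac{\sigma r_k}{L}\le\delta.$$

By (4), this trial point has residual norm at most $\sigma r_k$. The search thus ends at an index no larger than $i_0$, and $\|x_{k+1}-x_k\|\le\epsilon(1+\max_{i\le i_0}\|w_i\|)$.

For a sufficiently small fixed $\epsilon$, all three cases give $x_{k+1}\in\mathbb B_\delta(x^*)$. As $r_{k+1}<r_k$, we have $x_{k+1}\in\mathcal N_\epsilon$. By induction the iterates remain in $\mathcal N:=\mathcal N_\epsilon$, and $\|x_k-x^*\|\le r_k/\mu\to0$. ∎

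#### 4.2.2 Availability of a suitable pair

Let $N(\epsilon)$ be the largest number of points in $\{Mu:\|u\|=1\}$ whose pairwise distances exceed $\epsilon$. It is finite because $M$ is compact.

**Lemma 4.8.** *Let Assumption 4.3 hold and let $x_k\to x^*$. There is $k_0$ such that $j\in\mathcal I_k$ whenever $k_0\le j<k$. Moreover, for every $\epsilon>0$,*

$$\#\{k>k_0:\ \theta_k>2\epsilon\}\le\frac1\epsilon+N(\epsilon). \tag{6}$$

*In particular, $\theta_k\to0$.*

*Proof.* Choose $k_0$ such that $x_k\in\mathbb B_\delta(x^*)$ and $\omega_k\le\mu(1-\sigma)/2$ for all $k\ge k_0$. For $k_0\le j<k$, (4) gives

$$\omega_k\|x_k-x_j\|\le\frac{2\omega_kr_j}{\mu}\le(1-\sigma)r_j\le r_j-r_k\le\|F(x_k)-F(x_j)\|.$$

Thus $j\in\mathcal I_k$.

Fewer than $1/\epsilon$ indices satisfy $k+1<1/\epsilon$. Let $j<k$ be any two of the remaining indices counted in (6). Since $j\in\mathcal I_k$,

$$\|M(u_k-u_j)\|\ge\theta_k-\frac1{j+1}>\epsilon.$$

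There are therefore at most $N(\epsilon)$ such indices. ∎

#### 4.2.3 Main result

**Theorem 4.9.** *Let Assumption 4.3 hold. Suppose that $x^*$ is a cluster point of $(x_k)$ or that $x_0$ is sufficiently close to $x^*$. Then*

- *$(x_k)$ converges to $x^*$;*
- *for all sufficiently large $k$ we have $x_{k+1}=z_k$, and iteration $k$ evaluates $F$ exactly once;*
- *the errors and the residuals converge q-superlinearly:*

$$\lim_{k\to\infty}\frac{\|x_{k+1}-x^*\|}{\|x_k-x^*\|}=\lim_{k\to\infty}\frac{r_{k+1}}{r_k}=0.$$

*Proof.* Lemma 4.7 gives $x_k\to x^*$, and Lemma 4.8 gives $\theta_k\to0$. Both summands in the definition of $\theta_k$ therefore tend to zero. This means that $j_k\to\infty$ and $M(u_k-u_{j_k})\to0$. Applying Lemma 4.6 to $(x_k)$ and $(x_{j_k})$, we obtain $p(x_k)-p(x_{j_k})\to0$.

Because $t_kr_{j_k}=r_k$, Line 4 yields for large $k$ the identity

$$z_k-x^*=\frac{(T(x_k)-x^*)-t_k(T(x_{j_k})-x^*)}{1-t_k}=\frac{r_k}{1-t_k}\bigl(p(x_k)-p(x_{j_k})\bigr). \tag{7}$$

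As $t_k\le\sigma$, it follows that $\|z_k-x^*\|=o(r_k)$. By (4), also $\|F(z_k)\|=o(r_k)$. Hence Line 5 accepts $z_k$ for all large $k$, and $r_{k+1}=o(r_k)$. The claim for the errors follows from (4). ∎

**Corollary 4.10.** *Let Assumption 4.3 hold and let $F$ be monotone, which is the case if $T$ is nonexpansive. Then the conclusions of Theorem 4.9 hold for every $x_0\in\mathcal X$.*

*Proof.* For $\lambda>0$ let $G(x):=F(x)+\lambda(x-x^*)$. Since $F$ is continuous and monotone, Minty's theorem [BC17] shows that $G$ is a bijection with Lipschitz inverse.

Let $\|x-x^*\|>\delta$. The path $\tau\mapsto G^{-1}(\tau G(x))$, $\tau\in[0,1]$, joins $x^*$ to $x$. It contains a point $x'$ with $\|x'-x^*\|=\delta$, and

$$\mu\delta\le\|F(x')\|\le\|G(x)\|+\lambda\delta.$$

Letting $\lambda\downarrow0$ gives $\|F(x)\|\ge\mu\delta$. Since $r_k\to0$, the iterates eventually lie in $\mathbb B_\delta(x^*)$. By (4) they converge to $x^*$, so Theorem 4.9 applies. ∎

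### 4.3 An explicit rate

**Assumption 4.11.** Assumption 4.3 holds with $\mathcal X=\mathbb R^n$, $n\ge2$. There are $m,\beta>0$ such that $\|D(d)-D(d')\|\ge m\|d-d'\|$ for all $d,d'$, and $F(x^*+d)=D(d)+O(\|d\|^{1+\beta})$ as $d\to0$.

The algorithm does not need to know $m$ or $\beta$.

**Theorem 4.12.** *Let Assumption 4.11 hold and let $x^*$ be a cluster point of $(x_k)$. Then there is $C>0$ such that*

$$\|x_k-x^*\|\le\frac{C^{k+1}}{(k!)^{1/(n-1)}}\qquad\text{for all }k\ge0.$$

*Proof.* Below, $C$ denotes varying constants that do not depend on $k$.

**Part 1: One iteration.** Let $k$ be large and let $j=j_k$, which is then large as well. Assumption 4.11 and (4) give $u(x)=D(v(x))+O(\|F(x)\|^\beta)$ near $x^*$. Since $r_k\le r_j$, we obtain

$$m\|v(x_k)-v(x_j)\|\le\|u_k-u_j\|+Cr_j^\beta.$$

The matrix $M$ is invertible, and $r_j^\beta\le r_0^\beta\sigma^{\beta j}\le C/(j+1)$. Together with $p=v-u$, this shows that $\|p(x_k)-p(x_j)\|\le C\theta_k$. By (7), (4) and Theorem 4.9, there is $k_1>k_0$ such that

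$$\theta_k\le1\quad\text{and}\quad r_{k+1}\le C\theta_kr_k\qquad\text{for all }k\ge k_1. \tag{8}$$

**Part 2: Many iterations.** The packing number of the unit sphere in $\mathbb R^n$ gives $N(\epsilon)\le C\epsilon^{1-n}$ for $0<\epsilon\le1$. As $n\ge2$, the right-hand side of (6) is at most $C\epsilon^{1-n}$.

Sort $\theta_{k_1},\ldots,\theta_{k_1+l-1}$ as $\vartheta_1\ge\cdots\ge\vartheta_l>0$. Using (6) with $\epsilon=\vartheta_i/3$ gives $i\le C\vartheta_i^{1-n}$, that is, $\vartheta_i\le Ci^{-1/(n-1)}$. Multiplying the inequalities (8), we arrive at

$$r_{k_1+l}\le C^l\,(l!)^{-1/(n-1)}\,r_{k_1}.$$

The assertion follows from (4) and $k!/(k-k_1)!\le k^{k_1}$ after enlarging $C$. ∎

### 4.4 Optimality of the rate

A *deterministic method* consists of a point $x_0$ and rules that determine $x_k$ from $F(x_0),\ldots,F(x_{k-1})$. In this subsection every evaluation point counts as an iterate. The definition thus covers line searches, finite differences and unlimited memory.

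We use a resisting oracle in the sense of [NY83]. It answers queries in the plane while keeping a whole disc of possible solutions.

Consider a closed polygon in $\mathbb R^2$ whose vertices $\xi$ carry values $f_\xi\in\mathbb R^2$. An oriented edge $e=(\xi,\xi')$ is *positive at* $z$ if $\det(\xi-z,\xi'-z)>0$. In that case, let $A_e(z)$ be the matrix determined by

$$A_e(z)(\xi-z)=f_\xi,\qquad A_e(z)(\xi'-z)=f_{\xi'}.$$

The polygon *surrounds* $z$ if all edges are positive at $z$ and the angles that they subtend at $z$ add up to $2\pi$. The cones spanned by the pairs $\xi-z$, $\xi'-z$ then tile the plane.

**Lemma 4.13.** *Let $e$ be positive at $c$ with $\|A_e(c)\|\le2$, and let $\Delta$ be the distance from $c$ to the line through $e$. If $\|z-c\|\le\epsilon\Delta$ with $\epsilon\le1/2$, then $e$ is positive at $z$ and $\|A_e(z)-A_e(c)\|\le4\epsilon$.*

*Proof.* Let $b$ satisfy $b^T(\xi-c)=b^T(\xi'-c)=1$, so that $\|b\|=1/\Delta$. The matrix $W:=I-(z-c)b^T$ maps $\xi-c$ to $\xi-z$ and $\xi'-c$ to $\xi'-z$. Since $\|W-I\|\le\epsilon$, we have $\det W>0$ and $\|W^{-1}-I\|\le2\epsilon$. Hence $e$ is positive at $z$, and the estimate follows from $A_e(z)=A_e(c)W^{-1}$. ∎

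**Theorem 4.14.** *Let $n\ge2$, $q\in(0,1)$ and $\rho_0>0$. There are numbers $\rho_k>0$, depending only on $q$ and $\rho_0$, with*

$$\ln(1/\rho_k)=k\ln k+O(k\ln\ln k)$$

*and the following property. For every deterministic method there are $x^*\in\mathbb B_{\rho_0}(x_0)$ and a homogeneous $q$-Lipschitz map $S:\mathbb R^n\to\mathbb R^n$ such that the iterates for*

$$F(x)=x-x^*-S(x-x^*) \tag{9}$$

*satisfy $\|x_k-x^*\|\ge\rho_{k+1}$ for all $k\ge0$.*

*Proof.* We may assume that $x_0=0$. It suffices to treat $n=2$, since we can let $F$ act as the identity on the other coordinates. Define

$$\eta_k:=\frac{q}{24(k+2)\ln^2(k+2)},\qquad h_k:=\sum_{i=1}^{k+4}\frac1i,\qquad\rho_{k+1}:=\frac{\eta_k\rho_k}{24h_k}.$$

Then $\ln(\rho_k/\rho_{k+1})=\ln k+O(\ln\ln k)$, which gives the stated asymptotics. The sequence $(\eta_k)$ decreases. From $\sum_{i\ge2}(i\ln^2i)^{-1}<5/2$ and $\eta_0<q/20$ we get

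$$4\eta_0+2\sum_{k\ge0}\eta_k\le\frac q2. \tag{10}$$

**Part 1: The state of the oracle.** Before answering the query $x_k$, the oracle holds a disc $B_k=\mathbb B_{\rho_k}(c_k)$ and a polygon with at most $k+4$ edges. The earlier queries are among its vertices and carry the answers already given. Each edge $e$ has a weight $\lambda_e\ge0$. We number the edges so that their weights satisfy $\lambda_{(1)}\ge\lambda_{(2)}\ge\cdots$, and we set

$$\Lambda_k:=\max_i\,\bigl(\lambda_{(i)}+i\eta_k\bigr).$$

The following properties will be maintained.

- **(a)** For every $z\in B_k$, the polygon surrounds $z$ and $\|A_e(z)-I\|\le\lambda_e$ for all edges $e$.
- **(b)** Every vertex has distance at least $\rho_k$ from $B_k$.
- **(c)** $\Lambda_k\le q/2+4\eta_0+2\sum_{j<k}\eta_j$. In particular, $\Lambda_k\le q$ by (10).

For $k=0$ take $c_0=0$ and the square with vertices $(\pm R,\pm R)$, where $R=8\rho_0/q$, oriented counterclockwise. Let $f_\xi=\xi$ and $\lambda_e=q/2$. Then $A_e(0)=I$, so (a) follows from Lemma 4.13 with $\epsilon=q/8$. Properties (b) and (c) are immediate.

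**Part 2: Answering a query.** If $x_k$ is already a vertex, return its value, keep the polygon and the weights, and set $c_{k+1}=c_k$. This preserves (a)–(c).

Otherwise let $\Delta_i:=\rho_k/(6ih_k)$. For the $i$-th edge, consider the two lines that join $x_k$ to its endpoints. Remove from $\mathbb B_{\rho_k/2}(c_k)$ all points at distance less than $\Delta_i$ from either line. The total area removed is at most

$$\sum_i4\Delta_i\rho_k\le\tfrac23\rho_k^2<\tfrac\pi4\rho_k^2.$$

Hence some point $c=c_{k+1}$ remains. As $\rho_{k+1}\le\rho_k/2$, we have $B_{k+1}\subset B_k$.

The point $c$ lies on no line joining $x_k$ to a vertex. Therefore $x_k-c$ belongs to the interior of the cone of exactly one edge $e=(\xi,\xi')$, say the $i$-th. The oracle returns

$$f_{x_k}:=A_e(c)(x_k-c).$$

It replaces $e$ by the edges $(\xi,x_k)$ and $(x_k,\xi')$ and gives both the weight $\lambda_{(i)}+i\eta_k$.

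**Part 3: Verification of (a)–(c).** The new polygon surrounds $c$. At $c$, both new edges have the matrix $A_e(c)$, whose norm is at most $1+q\le2$. Their lines have distance at least $\Delta_i$ from $c$, and

$$\frac{\rho_{k+1}}{\Delta_i}=\frac{i\eta_k}{4}\le\frac{\Lambda_k}{4}\le\frac14.$$

By Lemma 4.13, the new edges are positive at every $z\in B_{k+1}$, and their matrices at $z$ differ from $I$ by at most $\lambda_{(i)}+i\eta_k$. The other edges keep their properties because $B_{k+1}\subset B_k$. The sum of the subtended angles is continuous on $B_{k+1}$, is a multiple of $2\pi$, and equals $2\pi$ at $c$. This proves (a).

Property (b) follows from $\|x_k-c\|\ge\Delta_i\ge4\rho_{k+1}$.

For (c), denote the sorted weights of the new polygon by $\lambda'_{(l)}$. All of them are at most $\Lambda_k$. Thus $\lambda'_{(l)}+l\eta_{k+1}\le\Lambda_k+2\eta_k$ for $l\le2$. For $l>2$, at least $l-2$ of the $l$ largest weights belong to old edges. Hence $\lambda'_{(l)}\le\lambda_{(l-2)}$ and

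$$\lambda'_{(l)}+l\eta_{k+1}\le\lambda_{(l-2)}+(l-2)\eta_k+2\eta_k\le\Lambda_k+2\eta_k.$$

Therefore $\Lambda_{k+1}\le\Lambda_k+2\eta_k$, which gives (c).

**Part 4: Passage to the limit.** The nested discs $B_k$ have a unique common point $x^*$. For the polygon at stage $k$, define $D_k:\mathbb R^2\to\mathbb R^2$ to be $A_e(x^*)$ on the cone of each edge $e$ at $x^*$. Adjacent matrices agree on their common ray, so $D_k$ is continuous and piecewise linear. By (a) and (c), the map $I-D_k$ is $q$-Lipschitz. It is also homogeneous, and $D_k(x_j-x^*)=f_{x_j}$ for all $j<k$.

By the Arzelà–Ascoli theorem, a subsequence of $(I-D_k)$ converges locally uniformly to a homogeneous $q$-Lipschitz map $S$. The function (9) satisfies $F(x_j)=f_{x_j}$ for all $j$. Applied to $F$, the method therefore generates exactly the points $x_j$. Finally, (b) gives $\|x_k-x^*\|\ge\rho_{k+1}$. ∎

The function (9) satisfies Assumption 4.11 with $m=1-q$ and zero remainder. Solving the bounds of Theorems 4.12 and 4.14 for $k$, and counting evaluations by Theorem 4.9, yields the following result.

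**Corollary 4.15.** *Let $\ell(\epsilon):=\ln(1/\epsilon)/\ln\ln(1/\epsilon)$. Under the hypotheses of Theorem 4.12, Algorithm CSM reaches $\mathbb B_\epsilon(x^*)$ within $(n-1+o(1))\,\ell(\epsilon)$ evaluations as $\epsilon\to0$. For every deterministic method there is a fixed function satisfying Assumption 4.11 on which it needs at least $(1-o(1))\,\ell(\epsilon)$ evaluations.*

**Remark 4.16.**

1. For (9), Euler's identity gives $F'(x)(x-x^*)=F(x)$ wherever $F$ is differentiable. Taking limits and convex combinations shows that $V(x-x^*)=F(x)$ for every $V$ in the Clarke Jacobian $\partial F(x)$. Moreover, $\|V-I\|\le q$. Thus $F$ is strongly semismooth at $x^*$, and the semismooth Newton method finds $x^*$ in one step. The lower bound is caused entirely by the absence of derivatives.
2. For any prescribed finite number of evaluations, the function in Theorem 4.14 can be chosen piecewise linear, namely as $D_k(\cdot-x^*)$ with $k$ large enough.

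## 5 Examples

### 5.1 Example 1: Semismooth equations in $\mathbb R^n$

Let $F$ be locally Lipschitz and directionally differentiable at a zero $x^*$. Then $D=F'(x^*;\cdot)$ is homogeneous and Lipschitz, and $F(x^*+d)=D(d)+o(\|d\|)$ [Sh90]. If all matrices in $\partial F(x^*)$ are invertible, then $F$ has a Lipschitz local inverse [Cl76], so (3) holds. Theorem 4.9 therefore applies under the hypotheses of the semismooth Newton theorem of Qi and Sun [QS93], with semismoothness weakened to directional differentiability.

The remainder is $O(\|d\|^2)$ if $F$ is strongly semismooth [QS93]. It is $O(\|d\|^{1+\beta})$ for some $\beta>0$ if $F$ is semialgebraic [BDL09]. In both cases Theorem 4.12 applies for $n\ge2$.

In particular, let $F=\nabla f$ for a strongly convex $f$ whose gradient is locally Lipschitz and directionally differentiable at the minimizer. The piecewise quadratic objective in [Ma24, Section 5.2] is of this type. Corollary 4.10 gives q-superlinear convergence from every starting point, eventually with one gradient per iteration.

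### 5.2 Example 2: Optimal control without strict complementarity

Let $\Omega$ be a bounded domain in $\mathbb R^2$ or $\mathbb R^3$, let $\mathcal X=L^2(\Omega)$, and let $E$ be the solution operator of the Poisson equation with homogeneous Dirichlet data. For $y_d\in\mathcal X$, $\nu>0$ and real numbers $a<b$, consider

$$\min_{x\in\mathcal X}\ \tfrac12\|Ex-y_d\|^2+\tfrac\nu2\|x\|^2\qquad\text{subject to}\quad a\le x\le b\ \text{ a.e.}$$

The solution $x^*$ is the fixed point of $T(x)=P(G(x))$. Here $P$ is the pointwise projection onto $[a,b]$ and $G(x)=-E(Ex-y_d)/\nu$. The operator $A:=E^2/\nu$ is positive semidefinite on $L^2$ and compact from $L^2$ to $L^4$.

Put $z:=G(x^*)$, and let $P'(z;h)$ denote the pointwise directional derivative. It is homogeneous and $1$-Lipschitz in $h$. Hence $S(d):=P'(z;-Ad)$ satisfies part 3 of Assumption 4.3.

Let $g>0$ be the pointwise distance from $z$ to $\{a,b\}\setminus\{z\}$. The remainder $P(z+h)-P(z)-P'(z;h)$ vanishes where $|h|<g$ and is bounded by $2|h|$ elsewhere. By Hölder's inequality its $L^2$ norm is at most

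$$2\|h\|_{L^4}\,\operatorname{meas}\{|h|\ge g\}^{1/4}=o(\|h\|_{L^4}).$$

With $h=-Ad$, this proves part 1.

Finally, let $w:=T(x)-T(x')$ and $y:=F(x)-F(x')$, so that $x-x'=w+y$. Since $P$ is firmly nonexpansive,

$$\|w\|^2\le-w^TA(w+y)\le\|A\|\,\|w\|\,\|y\|.$$

Hence $\|x-x'\|\le(1+\|A\|)\|F(x)-F(x')\|$ for all $x,x'$. This gives part 2 by Remark 4.4. It also shows that $r_k\to0$ forces $x_k\to x^*$.

Algorithm CSM with (DS) therefore terminates at $x^*$ or converges to it q-superlinearly in $L^2(\Omega)$, from every starting point. The set where $z\in\{a,b\}$ may have positive measure, and no active sets are computed.

## 6 Conclusion

Differentiability at the solution is not needed for q-superlinear convergence with one function evaluation per iteration. An injective directional derivative suffices, together with compactness in infinite dimensions, if the secant pair is selected afresh from the stored iterates according to the current residual. For regular, strongly semismooth equations in fixed dimension $n\ge2$, the resulting number of evaluations has the best order available to deterministic methods. In the plane its leading constant is optimal as well.

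Three questions are not settled here. For $n\ge3$, the leading constants in Corollary 4.15 differ by the factor $n-1$. The lower bound does not cover randomized methods. The convergence analysis does not cover directional derivatives that fail to be injective, and so it excludes nonisolated solutions.
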